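\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chio}{\chi_o}
\newcommand{\Gnp}{\vec{\mathcal G}(n,p)}
\newcommand{\Mnm}{\vec{\mathcal M}(n,m)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{The oriented chromatic number of random graphs,\\ from bounded degree to full density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as and \L uczak determined the chromatic number of $\mathcal G(n,p)$ asymptotically whenever the average degree $d=np$ is large. Much less is known about the oriented chromatic number of the randomly oriented graph $\Gnp$. Gunderson and Nir placed it between $2^{d/2}$ and $O(e^{d/2})$ for fixed $d$, and showed that it equals $n$ once $d$ is slightly larger than $2\sqrt{n\log n}$.

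We determine it asymptotically at every density from large constant degree upwards. For fixed $d$ it is $2^{d/2}+(2/\sqrt e+o_d(1))^d$. It remains asymptotic to $2^{d/2}$ until $d=\log_2n$, passes through an explicit transition, and is asymptotic to $\frac d2\sqrt{n/\log(d^2n)}$ for $\log n\ll d\ll\sqrt{n\log n}$. For $d\sim\sqrt{cn\log n}$ it is $(\kappa(c)+o(1))n$, where $\kappa$ is an explicit piecewise algebraic function. As part of the proof, we give a hypercontractive bound on the probability that two partitions are both oriented colourings.
\end{abstract}

{\small KEYWORDS: random graph, oriented colouring, second moment method}

\section{Introduction}

A vertex colouring of an oriented graph $\vec G$ is \emph{proper} if no arc lies inside a colour class and all arcs between any two classes point the same way. The least number of classes in such a colouring is the \emph{oriented chromatic number} $\chio(\vec G)$, a notion that goes back to Courcelle~\cite{Co94}. Equivalently, $\chio(\vec G)$ is the order of a smallest tournament to which $\vec G$ has a homomorphism. The constraint is not local, since two arcs can conflict however far apart they are.

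Most work on this parameter concerns the worst orientation of a given graph. Kostochka, Sopena and Zhu~\cite{KSZ97} proved that $2\Delta^22^\Delta$ colours suffice when the maximum degree is $\Delta$, and that $2^{\Delta/2}$ may be needed. Wood~\cite{Wo07} studied denser graphs. He proved the upper bound $O(\Delta\sqrt n)$ for graphs on $n$ vertices, and showed that a graph of average degree $d\ge(2+\eps)\log_2n$ has an orientation that needs $\Omega(\sqrt{dn})$ colours. See Clow~\cite{Cl26} for recent bounds in terms of the maximum average degree.

We study the typical case. The random oriented graph $\Gnp$ is obtained by directing the edges of $\mathcal G(n,p)$ independently and uniformly at random. Throughout, $d=np$. For undirected graphs, Bollob\'as~\cite{Bo88} and \L uczak~\cite{Lu91} found $\chi(\mathcal G(n,p))$ up to a factor that tends to $1$ as $d$ grows, and Achlioptas and Naor~\cite{AN05} narrowed it to two values for fixed $d$.

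The oriented problem was taken up by Gunderson and Nir~\cite{GN22}. By extending the optimization of Achlioptas and Naor to colourings by doubly regular tournaments, they proved that for fixed $d>1$, asymptotically almost surely (a.a.s.),
\[
2^{d/2}<\chio(\Gnp)=O(e^{d/2}).
\]
Building on an observation of Bensmail, Duffy and Sen~\cite{BDS17}, they also showed that a.a.s.\ $\chio(\Gnp)=n$ when $np^2-4\log n\to\infty$. This leaves an exponential gap for fixed $d$. To our knowledge, no asymptotic value was known anywhere between these two ranges.

\medskip\noindent
\textbf{Our contribution.} We prove the oriented counterpart of the theorems of Bollob\'as and \L uczak. Set
\[
w(x)=\log(2e^x-1),\qquad
\psi(\lambda)=\max_{y>0}\Bigl\{\log(2ey)-\frac{w(\lambda y)}{\lambda}\Bigr\}.
\]
The function $\psi$ increases from $0$ to $\log2$ (Lemma~\ref{lem:psi}). It measures the cost per arc of making a given colouring proper when there are, on average, $\lambda$ arcs between two classes. Let $k_0=k_0(n,d)>1$ be the unique solution of
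\begin{equation}\label{eq:k0}
2\log k_0=d\,\psi\bigl(dn/k_0^2\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that if $d_0\le d=o(\sqrt{n\log n})$, then a.a.s.
\[
(1-\eps)k_0\le\chio(\Gnp)\le(1+\eps)k_0 .
\]
\end{theorem}

When $d$ has order $\sqrt{n\log n}$, the average colour class has bounded size and integrality matters. Let $\varphi$ be the function on $(0,1]$ that satisfies $\varphi(1/s)=s$ for $s=1,2,\dots$ and is linear between these points. Set
\[
F(\kappa)=\frac{\varphi(\kappa)^2-1}{8(1-\kappa)}\qquad(0<\kappa<1).
\]
The numerator is strictly convex and vanishes at $1$, so $F$ is strictly decreasing. Also $F(\kappa)\sim1/(8\kappa^2)$ as $\kappa\to0$, and $F(\kappa)=1-\kappa/2$ for $\kappa\ge1/2$. Define $\kappa(c)$ by $F(\kappa(c))=1/c$ for $0<c<2$, and by $\kappa(c)=1$ for $2\le c\le\infty$.

\begin{theorem}\label{thm:linear}
If $d^2/(n\log n)\to c\in(0,\infty]$, then a.a.s.\ $\chio(\Gnp)=(\kappa(c)+o(1))n$.
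\end{theorem}

For example, $\kappa(c)=1/s$ at $c=8/(s(s+1))$, and $\kappa(c)=2-2/c$ for $4/3\le c\le2$. For fixed $d$, which is the setting of~\cite{GN22}, we also find the growth rate of the second term.

\begin{theorem}\label{thm:fixed}
For every $\eps\in(0,1)$ there is $d_0$ such that for each fixed $d\ge d_0$, a.a.s.
\[
(2/\sqrt e-\eps)^d\le\chio(\Gnp)-2^{d/2}\le(2/\sqrt e+\eps)^d .
\]
\end{theorem}

Since $2/\sqrt e=1.213\ldots<\sqrt2$, the lower bound of Gunderson and Nir is asymptotically sharp, although its additive error is exponential in $d$. Solving~\eqref{eq:k0} gives the following forms of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:explicit}
A.a.s.\ $\chio(\Gnp)$ is asymptotic to
\[
\begin{cases}
2^{d/2}&\text{if $d\to\infty$ and $d-\log_2n\to-\infty$},\\
z\sqrt n&\text{if $d-\log_2n\to t\in\mathbb R$, where $z^2+2\log_2z=t$},\\
\sqrt{dn/\lambda}&\text{if $d/\log n\to a\in(1/\log2,\infty)$, where $\psi(\lambda)=1/a$},\\
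\frac d2\sqrt{n/\log(d^2n)}&\text{if $\log n\ll d\ll\sqrt{n\log n}$}.
\end{cases}
\]
\end{corollary}

The change at $d=\log_2n$ has a simple cause. Below it, one Paley tournament is an asymptotically optimal target. Above it, the $2^{\binom k2}$ choices of a tournament on the $k$ colours contribute to the count, and the target has to be fitted to the graph.

\medskip\noindent
\textbf{Outline of the argument.} The lower bounds are first moment calculations. The upper bounds are second moment calculations over $k\times k$ overlap matrices, where $k$ may grow with $n$.

The spectral estimate in~\cite{GN22} is linear in the squared norm of the overlap matrix. In Section~\ref{sec:opt} we use it only to dispose of the small entries, and obtain a bound that is quadratic in the mass of the large entries. Large entries also receive separate treatment in the work of Coja-Oghlan and Vilenchik~\cite{CV13} on undirected graphs. In Section~\ref{sec:quot} we combine our bound with a three-point version of Bonami's inequality~\cite{Bon70}. The result is a bound on the probability that two colourings are both proper, with no target tournament specified. It has the form of the small-set expansion theorem for the cube (see~\cite{OD14}).

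Section~\ref{sec:lb} contains the lower bounds. Section~\ref{sec:ub} treats the second moment in three ranges of $d$. In the first range it gives a colouring a.a.s. In the other two it gives one with probability $\exp(-n/\operatorname{polylog}n)$, and in Section~\ref{sec:window} we raise this probability to $1-o(1)$ at the price of $o(k)$ colours. Pairing a weak second moment bound with concentration is an idea of Frieze~\cite{Fr90}. We deduce the main theorems in Section~\ref{sec:main} and close with some remarks in Section~\ref{sec:disc}.

\medskip\noindent
\textbf{Notation and conventions.} Logarithms are natural unless a base is shown. We write $I$ and $J$ for the $k\times k$ identity and all-ones matrices, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\circ$ for the entrywise product. The mean entry of a matrix $f$ is $\bar f$. The \emph{overlap matrix} $N=N(\sigma,\tau)$ of $\sigma,\tau:[n]\to[k]$ has entries $N_{ij}=|\sigma^{-1}(i)\cap\tau^{-1}(j)|$. A colouring is \emph{equitable} if its class sizes differ by at most one. As in~\cite{GN22}, $\Mnm$ is the directed multigraph whose arcs are $m$ independent uniform elements of $[n]^2$. We often use that a proper colouring stays proper when a class is split or an arc is deleted.

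\section{Optimization Over Overlap Matrices}\label{sec:opt}

In this section $A\ge20$ is a constant, $k$ is sufficiently large, and
\[
K=\log^Ak,\qquad\eta=\log^{-1/3}k .
\]
Let $\rho$ be a nonnegative $k\times k$ matrix with row sums at most $1$. Let $\hat\rho$ be obtained from $\rho$ by replacing every entry smaller than $1/K$ by zero, and set
\[
\alpha=\frac1k\sum_{i,j}\hat\rho_{ij},\qquad
\beta=\frac1k\|\hat\rho\|_F^2,\qquad
\gamma=\min\{\alpha^2,\beta\},\qquad
\gamma_0=\min\{\alpha^2,1-\eta\}.
\]

\begin{definition}
Let $M$ be a $k\times k$ matrix with entries in $[-3,3]$, and let $v=v(M)=k^{-2}\|M\|_F^2$. We call $M$ \emph{flat} if $\|M\|$, $\|M\circ M-vJ\|$, and the absolute values of all entries of $MM^T-kvI$ and $M^TM-kvI$ are at most $\sqrt k\log^2k$.
\end{definition}

\begin{proposition}\label{prop:cov}
If $M$ and $M'$ are flat and all row and column sums of $\rho$ are at most $1$, then
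\[
k^{-2}\langle M,\rho M'\rho^T\rangle\le\gamma\sqrt{v(M)v(M')}+O(K^{-1/2}\log^4k).
\]
\end{proposition}

\begin{proof}
For any matrices $P,Q$,
\[
|\langle M,PM'Q^T\rangle|=|\langle P^TM,M'Q^T\rangle|\le\|M\|\,\|M'\|\,\|P\|_F\|Q\|_F .
\]
We have $\|\rho\|_F^2\le k$ and $\|\rho-\hat\rho\|_F^2\le k/K$. Replacing the two copies of $\rho$ by $\hat\rho$, one at a time, therefore changes the left side of the claim by at most $2K^{-1/2}\log^4k$.

Write $v=v(M)$, $v'=v(M')$ and $\eps_k=k^{-1/2}\log^2k$. We bound $\Gamma=k^{-2}\langle M,\hat\rho M'\hat\rho^T\rangle$ in two ways. Let $a$ and $a'$ be the vectors of row and column sums of $\hat\rho$. Cauchy--Schwarz with the weights $\hat\rho_{ii'}\hat\rho_{jj'}$ gives
\[
\Gamma^2\le k^{-4}\bigl(a^T(M\circ M)a\bigr)\bigl(a'^T(M'\circ M')a'\bigr)\le(v\alpha^2+\eps_k)(v'\alpha^2+\eps_k).
\]
Next,
\[
k^{-2}\|\hat\rho^TM\|_F^2=k^{-2}\sum_{l}\sum_{i,j}\hat\rho_{il}\hat\rho_{jl}(MM^T)_{ij}\le v\beta+\eps_k,
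\]
and likewise $k^{-2}\|M'\hat\rho^T\|_F^2\le v'\beta+\eps_k$. So $\Gamma^2\le(v\beta+\eps_k)(v'\beta+\eps_k)$. Together these give $\Gamma\le\gamma\sqrt{vv'}+O(\sqrt{\eps_k})$.
\end{proof}

We next estimate how unlikely large entries are. Let $g(t)=2t/(1+t)$. This function is increasing on $[0,1]$ and satisfies
\begin{equation}\label{eq:g}
\log_2(1+t)\le g(t)=\sqrt t\,\Bigl(1-\frac{(1-\sqrt t)^2}{1+t}\Bigr).
\end{equation}
The inequality follows from the convexity of $(1+t)\log(1+t)$.

\begin{proposition}\label{prop:entropy}
Fix $\delta\in(0,1)$. Let $k\le n^{2/3}$ be sufficiently large in terms of $A$ and $\delta$. Let $S$ be an integer, let $\sigma:[n]\to[k]$ have classes of size at most $S$, let $\tau$ be uniform in $[k]^n$, and put $\rho=N(\sigma,\tau)/S$. If $X$ is any of
\[
e^{8\alpha n},\qquad\exp\bigl(g(\gamma_0)n\log k+\alpha n\bigr),\qquad\exp\bigl(g(\gamma)n(\log k-\delta)\bigr),
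\]
then $\ex[X\one_{\alpha>0}]=o(1)$ as $n\to\infty$, uniformly in $\sigma$.
\end{proposition}

\begin{proof}
Fix a possible nonzero value of $\hat\rho$. It determines $X$. Let $a_i$ be its $i$th row sum, let $H_i$ be the entropy of the probability vector $(\hat\rho_{i1},\dots,\hat\rho_{ik},1-a_i)$, and let $\bar H$ be the mean of the $H_i$. Nonzero entries of $\hat\rho$ are at least $1/K$, so $H_i\le a_i\log(eK)$. Each row has at most $K$ nonzero entries, so also $H_i\le u_i\log(eK/u_i)$, where $u_i=1-\max_j\hat\rho_{ij}\le1-\sum_j\hat\rho_{ij}^2$. The function $u\log(eK/u)$ is concave and increasing on $[0,1]$. Hence
\begin{equation}\label{eq:Hbar}
\bar H\le\alpha\log(eK)\qquad\text{and}\qquad\bar H\le(1-\beta)\log\frac{eK}{1-\beta}.
\end{equation}
In class $i$ of $\sigma$ there are at most $e^{SH_i}$ ways to choose the vertices counted by the large entries. These vertices receive their prescribed colours under $\tau$ with probability $k^{-Sa_i}$. As $Sk\ge n$ and $\bar H\le\alpha\log k$, the given value of $\hat\rho$ has probability at most $\exp(n(\bar H-\alpha\log k))$.

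We claim that $X$ times this bound is at most $e^{-\delta\alpha n/2}$. For the first choice of $X$ this follows from~\eqref{eq:Hbar}. For the second, \eqref{eq:g} gives $g(\gamma_0)\le\alpha(1-\eta^2/8)$, and $\frac18\eta^2\log k\ge\log(eK)+2$. The third choice is at most the second unless $\beta>1-\eta$. In that case $\alpha\ge\beta\ge1/2$ and $\bar H\le\eta\log(eK/\eta)\le\delta\alpha/2$, so the claim follows from $g(\gamma)\le\alpha$.

There are at most $(k^2n)^j$ values of $\hat\rho$ with $j$ nonzero entries, and each has $\alpha\ge j/(kK)$. Thus
\[
\ex[X\one_{\alpha>0}]\le\sum_{j\ge1}\bigl(k^2n\,e^{-\delta n/(2kK)}\bigr)^j=o(1).\qedhere
\]
\end{proof}

The last lemma of this section is Bonami's two-point inequality~\cite{Bon70} adapted to three points.

\begin{lemma}\label{lem:hyper}
Let $f$ take the values $0,a,a'$ with probabilities $b,1-2b,b$, where $0<a\le a'\le2a$. For $t\in[0,1]$,
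\[
(\ex f)^2+t\Var f\le\bigl(\ex f^{1+t}\bigr)^{2/(1+t)} .
\]
\end{lemma}

\begin{proof}
Scale so that $a=1$ and $a'=1+z$ with $z\in[0,1]$. Then
\[
\ex(f-\ex f)^3=b(1-z)\bigl[3b(1+z^2)-2b^2(1-z)^2-(1+z+z^2)\bigr].
\]
The bracket increases with $b$ on $[0,1/2]$ and vanishes at $b=1/2$. So $U=f/\ex f-1$ has $\ex U=0$ and $\ex U^3\le0$. Let $r=1+t$. The fourth derivative of $(1+u)^r$ is nonnegative for $u>-1$, and $\binom r3\le0$. Taylor's theorem therefore gives $\ex(1+U)^r\ge1+\binom r2\ex U^2$. By Bernoulli's inequality, $(\ex(1+U)^r)^{2/r}\ge1+t\,\ex U^2$.
\end{proof}

\section{Properties of Random Colour Sequences}\label{sec:quot}

We begin with the function $\psi$.

\begin{lemma}\label{lem:psi}
The function $\psi$ is strictly increasing, and $\lambda\psi(\lambda)$ is $2$-Lipschitz. Moreover, $\psi(\lambda)=\lambda/4+O(\lambda^2)$ as $\lambda\to0$, and $\psi(\lambda)=(1-1/\lambda)\log2+O(e^{-\lambda/2})$ as $\lambda\to\infty$.
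\end{lemma}

\begin{proof}
We have $w(0)=0$, and $w'$ decreases strictly from $2$ to $1$. Thus $w(\lambda y)/\lambda$ is strictly decreasing in $\lambda$. A maximizing $y$ satisfies $yw'(\lambda y)=1$, so the maximum may be taken over $y\in[1/2,1]$. For such $y$, the derivative of $\lambda\log(2ey)-w(\lambda y)$ in $\lambda$ has absolute value at most $2$. The two expansions follow from $w(x)=2x-x^2+O(x^3)$ and $w(x)=x+\log2+O(e^{-x})$.
\end{proof}

A sequence of elements of $[k]^2$ is \emph{consistent} if it contains no pair $(i,i)$ and never contains both $(i,j)$ and $(j,i)$. A colouring is proper exactly when it maps the arcs to a consistent sequence. Let $P_m$ be the probability that a uniform sequence of length $m$ is consistent.

Given a consistent sequence, call a pair $(i,j)$ with $i\ne j$ \emph{used} if it occurs, \emph{blocked} if $(j,i)$ occurs, and \emph{free} otherwise. The sequence is \emph{typical} if $f-\bar fJ$ is flat for every matrix $f$ that equals some $a\in[0,3]$ on the free pairs, some $a'\in[0,3]$ on the used pairs, and zero elsewhere. It is \emph{good} if all its initial segments are typical.

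\begin{lemma}\label{lem:good}
Let $k$ be large and $1\le m\le k^4$. Then
\[
\log P_m\ge-m\psi(2m/k^2)-O(m/k+\log k),
\]
and at least half of the consistent sequences of length $m$ are good.
\end{lemma}

\begin{proof}
There are $j!\,c_j$ consistent sequences of length $j$, where $c_j=[z^j](2e^z-1)^{\binom k2}$. Each can be extended in at least $\binom k2$ ways, so $x:=c_m/c_{m+1}\le(m+1)/\binom k2$.

Form a random multiset as follows. Independently for each unordered pair of colours, choose a uniform direction, and a multiplicity with probability generating function $(2e^{xz}-1)/(2e^x-1)$. The total size $X$ satisfies $\pr[X=j]=c_jx^je^{-\binom k2w(x)}$. The coefficients of $2e^z-1$ are log-concave, hence so are the $c_j$, and so $m$ is a mode of $X$. Also $\ex X=\binom k2xw'(x)\le2(m+1)$. By Markov's inequality,
\begin{equation}\label{eq:mode}
\pr[X=m]\ge\frac1{8(m+1)}.
\end{equation}
Write $x=\lambda y$ with $\lambda=2m/k^2$. Using $m!\ge(m/e)^m$, we get
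\[
P_m=\frac{m!\,c_m}{k^{2m}}\ge\frac{(2ey)^{-m}}{8(m+1)}\exp\Bigl(\frac m\lambda w(\lambda y)-\frac k2w(x)\Bigr).
\]
Since $kw(x)\le2kx=O(m/k)$, the first claim follows.

Given $X=m$, a uniform ordering of the multiset is a uniform consistent sequence. Fix $0\le t\le m$ and mark each element independently with probability $t/m$. By~\eqref{eq:mode}, the event that $X=m$ and exactly $t$ elements are marked has probability at least $1/(8(m+1)^2)$. On this event the marked elements are distributed as the first $t$ terms. It is therefore enough to show that, without conditioning, the marked elements fail to be typical with probability $e^{-\Omega(\log^2k)}$.

Let $E^1,E^2,E^3$ be the indicator matrices of the used, blocked and free pairs for the marked elements. Different unordered pairs are independent, and each off-diagonal entry of $E^a$ has the same mean $\pi_a$. Outside an event of probability $e^{-\Omega(\log^2k)}$, the quantities
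\[
\|E^a-\pi_aJ\|,\qquad\Bigl|\sum_lE^a_{il}-k\pi_a\Bigr|,\qquad\Bigl|\sum_lE^a_{il}E^b_{jl}-k\pi_a\pi_b\Bigr|\quad(i\ne j)
\]
are all $O(\sqrt k\log k)$. For the first, apply the standard norm bound for matrices with independent bounded centred entries~\cite[Theorem 4.4.5]{Ve18} to the two triangular parts. For the others, use Hoeffding's inequality. Transposition permutes the $E^a$, so the same estimates hold for columns. For $f$ as in the definition, $M=f-\bar fJ$ and $M\circ M$ are linear combinations of $E^1,E^2,E^3,I$ with bounded coefficients, and their mean entries are $0$ and $v(M)$. Expanding shows that every quantity in the definition of flatness is $O(\sqrt k\log k)$.
\end{proof}

We can now bound the correlation between two colourings. Call a colouring \emph{good} for $\Mnm$ if it maps the sequence of arcs to a good sequence.

\begin{proposition}\label{prop:pair}
Let $k$ divide $n$, let $\sigma,\tau:[n]\to[k]$ be equitable, and define $\gamma$ from the doubly stochastic matrix $\rho=\frac knN(\sigma,\tau)$. Then
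\[
\pr[\text{$\sigma$ and $\tau$ are good for $\Mnm$}]\le P_m^{2/(1+\gamma)}\exp\bigl(O(mK^{-1/2}\log^4k)\bigr).
\]
\end{proposition}

\begin{proof}
Let $q_r(j)$ be the probability that a consistent sequence with $j$ used pairs stays consistent when $r$ uniform pairs are appended. This depends only on $r$ and $j$. A consistent continuation is compatible with at least one of the two directions of any free pair, so
\[
q_r(j+1)\le q_r(j)\le2q_r(j+1)\qquad\text{for }j<\tbinom k2 .
\]
Expose the arcs in order. Suppose that $r\ge1$ arcs remain, that both images are good so far, and that the image under $\sigma$ has $j$ used pairs. Define a matrix $f$ by
\[
f^{1+\gamma}=\frac{q_{r-1}(j)}{q_r(j)}\ \text{ on used pairs},\qquad
f^{1+\gamma}=\frac{q_{r-1}(j+1)}{q_r(j)}\ \text{ on free pairs},
\]
and $f=0$ elsewhere; here powers are entrywise. If no pair is free, take the second value equal to the first. The mean entry of $f^{1+\gamma}$ is $1$. Every unordered pair contributes at least the first value to the sum of these entries, so $f\le3$.

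Let $v=v(f-\bar fJ)$. Changing the diagonal of $f$ to the free value alters its moments by $O(1/k)$, and Lemma~\ref{lem:hyper} then applies. Hence $\bar f^2+\gamma v\le1+O(1/k)$. Define $f'$ and $v'$ in the same way from $\tau$. Evaluate $f$ and $f'$ at the two images of the next arc. By Proposition~\ref{prop:cov} and Cauchy--Schwarz, the conditional expectation of the product is
\begin{align*}
k^{-2}\langle f,\rho f'\rho^T\rangle
&=\bar f\bar f'+k^{-2}\bigl\langle f-\bar fJ,\ \rho(f'-\bar f'J)\rho^T\bigr\rangle\\
&\le\bar f\bar f'+\gamma\sqrt{vv'}+O(K^{-1/2}\log^4k)\le1+O(K^{-1/2}\log^4k).
\end{align*}
Multiply these products over all $m$ steps, using the factor $0$ once either image has ceased to be good. The result has expectation at most $\exp(O(mK^{-1/2}\log^4k))$. If both colourings are good, it telescopes to $P_m^{-2/(1+\gamma)}$. Markov's inequality finishes the proof.
\end{proof}

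\section{Lower Bounds}\label{sec:lb}

\begin{proposition}\label{prop:lb}
If $\eps\in(0,1)$ is fixed and $1\le d\le\log^{10}n$, then a.a.s.\ $\chio(\Gnp)>(1-\eps)k_0$.
\end{proposition}

\begin{proof}
Let $k=\lfloor(1-\eps)k_0\rfloor$, which we may assume is positive, and let $m=\lfloor dn/2-n^{2/3}\rfloor$. A colouring whose classes have sizes $a_1n,\dots,a_kn$ is proper for $\Mnm$ with probability
\[
m!\,[z^m]\prod_{i<j}(2e^{za_ia_j}-1)\le m!\,z^{-m}\exp\Bigl(\frac12\sum_{i,j}w(za_ia_j)\Bigr)\le m!\,z^{-m}e^{k^2w(z/k^2)/2}
\]
for every $z>0$, by the concavity of $w$. Put $z=2my$ and optimize over $y$. By Lemma~\ref{lem:psi} and~\eqref{eq:k0}, the bound becomes
\[
O(\sqrt m)\,e^{-m\psi(2m/k^2)}\le k_0^{-n}e^{o(n)} .
\]
The multigraph $\Mnm$ is an orientation of a simple graph with probability $\prod_{j<m}(1-(n+2j)/n^2)=e^{-O(d^2)}$, and in that case it is uniformly distributed. So a uniform oriented graph with $m$ arcs is $k$-colourable with probability at most $(k/k_0)^ne^{o(n)}=o(1)$. A.a.s.\ $\Gnp$ has at least $m$ arcs, and $m$ of them chosen at random form such a graph.
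\end{proof}

For fixed $d$, the vertices of small degree give an improvement.

\begin{proposition}\label{prop:lbfixed}
Fix $d\ge2$, and let $\pi_d$ be the probability that a Poisson variable with mean $d$ is at most $d/2-1$. Then a.a.s.\ $\chio(\Gnp)>2^{(d+\pi_d)/2}$.
\end{proposition}

\begin{proof}
Expose the underlying graph and delete the vertices of degree at most $d/2-1$. A.a.s.\ what remains has $n'=(1-\pi_d+o(1))n$ vertices and at least $(d/2-(d/2-1)\pi_d-o(1))n\ge(d/2+\pi_d)n'$ edges. Its random orientation is $k$-colourable with probability at most $2^{k^2}k^{n'}2^{-(d/2+\pi_d)n'}$. This is $o(1)$ for $k\le2^{(d+\pi_d)/2}$.
\end{proof}

For larger degrees we work under the assumption
\begin{equation}\label{eq:dense}
\log^{10}n\le d=O(\sqrt{n\log n}),\qquad k=\Theta\bigl(d\sqrt{n/\log n}\bigr),\qquad k<n .
\end{equation}
For a partition $\sigma$ of $[n]$, let $x(\sigma)=\frac1n\sum_{C\in\sigma}|C|^2$. If $\sigma$ has $k$ classes, then $x(\sigma)\ge\varphi(k/n)$, with equality when $\sigma$ is equitable. To see this, sum $(|C|-s)(|C|-s-1)\ge0$ over the classes, with $s=\lfloor n/k\rfloor$. We write $\sigma\wedge\tau$ for the coarsest common refinement of $\sigma$ and $\tau$.

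\begin{lemma}\label{lem:janson}
Assume~\eqref{eq:dense}, and let $\sigma,\tau$ be partitions with classes of size at most $S=O(n/k)$. Then
\[
\log\pr[\text{$\sigma$ and $\tau$ are proper for $\Gnp$}]=-\frac{d^2}8\bigl(x(\sigma)^2+x(\tau)^2-x(\sigma\wedge\tau)^2-1\bigr)+O\Bigl(\frac n{\log^8n}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $D$ contain each ordered pair of distinct vertices independently with probability $q=p/(2-p)$. Then $\Gnp$ is $D$ conditioned on having no $2$-cycle, an event of probability $\exp(-d^2/8+O(n^{2/3}))$.

Call two distinct arcs $uv$ and $v'u'$ a \emph{conflict} if, in at least one of the two partitions, $u,u'$ share a class and $v,v'$ share a class. Every $2$-cycle is a conflict. Both partitions are proper for $D$ if and only if $D$ has no conflict and no arc inside a class. By inclusion--exclusion, the number of possible conflicts is
\[
\frac{n^2}2\bigl(x(\sigma)^2+x(\tau)^2-x(\sigma\wedge\tau)^2\bigr)+O(nS^3),
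\]
where the error accounts for quadruples inside one class. Note that $d^2S^2=O(n\log n)$ and $S=O(\sqrt n)$. The expected number of conflicts in $D$ is therefore
\[
\mu=\frac{d^2}8\bigl(x(\sigma)^2+x(\tau)^2-x(\sigma\wedge\tau)^2\bigr)+O(n^{2/3})=O(n\log n).
\]
By Harris's inequality, both partitions are proper for $D$ with probability at least $\exp(-\mu-O(\mu q^2+qnS))$. Each arc lies in at most $2S^2$ conflicts, so Janson's inequality~\cite[Chapter 2]{JLR00} bounds the same probability from above by $\exp(-\mu+O(\mu qS^2))$. Finally, $qnS=O(n^{2/3})$ and $\mu qS^2=O(n\log^2n/d)=O(n/\log^8n)$.
\end{proof}

\begin{proposition}\label{prop:lbdense}
Fix $\delta\in(0,1)$ and assume~\eqref{eq:dense}. If $k\le(1-\delta)n$ and $d^2F(k/n)\ge(1+\delta)n\log k$, then a.a.s.\ $\chio(\Gnp)>(1-\delta)k$.
\end{proposition}

\begin{proof}
A proper partition with at most $(1-\delta)k$ classes can be refined to one with exactly $k$ classes, all of size at most $\lceil n/(\delta k)\rceil$. There are at most $2^nk^{n-k}$ partitions with $k$ classes, as one sees by choosing a representative of each class. By Lemma~\ref{lem:janson} with $\tau=\sigma$, each refined partition is proper with probability at most
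\[
\exp\bigl(-d^2F(k/n)(1-k/n)+o(n)\bigr)\le k^{-(1+\delta)(n-k)}e^{o(n)} .
\]
Since $n-k\ge\delta n$ and $k\to\infty$, the union bound is $o(1)$.
\end{proof}

\section{Upper Bounds}\label{sec:ub}

\subsection{Small degrees}\label{ssec:sparse}

Here we colour with a fixed doubly regular tournament, following~\cite{GN22}. For a prime $k\equiv3\pmod4$, the Paley tournament $T_k$ has an arc $i\to j$ when $j-i$ is a nonzero square modulo $k$. Its signed adjacency matrix $M$ satisfies $M^T=-M$, $MJ=0$ and $MM^T=kI-J$. In particular $\|M\|=\sqrt k$, and $M$ is flat.

\begin{proposition}\label{prop:sparse}
For $0<b<\log_2e-1$ there is $k_*$ with the following property. If $k=k(n)$ is a prime congruent to $3$ modulo $4$,
\[
k_*\le k\le\frac{\sqrt n}{\log^{20}n}\qquad\text{and}\qquad\frac d2\log2\le\log k-3k^{-b},
\]
then a.a.s.\ $\Gnp$ has a homomorphism to $T_k$.
\end{proposition}

By monotonicity we may assume equality in the last condition, so that $d=\Theta(\log k)$. We use the notation of Section~\ref{sec:opt} with $A=20$, and set
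\[
\delta=k^{-b},\qquad m=dn/2+\delta n,\qquad S=\lceil(1+1/K)n/k\rceil .
\]
Call a map $[n]\to[k]$ \emph{balanced} if its classes have size at most $S$. For two such maps we take $\rho=N/S$. Implied constants in this subsection are absolute.

\subsubsection{Counting Argument}

Let $\theta=k/(k-1)$, $\Pi=I-J/k$ and $Q=\theta(M-\Pi)$. Then $1+Q_{ij}$ equals $2\theta$ if $i\to j$ in $T_k$, and equals $0$ otherwise. For $\sigma:[n]\to[k]$, consider the \emph{planted} oriented graph in which pairs of vertices are independent and the arc $uv$ has probability $\frac p2(1+Q_{\sigma_u\sigma_v})$. Let $L_\sigma$ be the density of its law with respect to that of $\vec G=\Gnp$. With $e(\vec G)$ the number of arcs, define
\[
Y=\one_{e(\vec G)\le m}\;k^{-n}\sum_{\sigma\text{ balanced}}L_\sigma(\vec G).
\]
If $Y>0$, then $\vec G$ maps to $T_k$. A uniform $\sigma$ is a.a.s.\ balanced, and a planted graph a.a.s.\ has at most $m$ arcs, both by Chernoff's bound. Hence $\ex Y\to1$.

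Now let $\sigma,\tau$ be independent and uniform in $[k]^n$, and write $x_u=(\sigma_u,\tau_u)\in[k]^2$. Summing over the three states of each pair of vertices gives
\begin{equation}\label{eq:Lambda}
\Lambda:=\ex_{\vec G}[L_\sigma L_\tau]=\prod_{u<v}\bigl(1+p\,h(x_u,x_v)\bigr),\qquad
h=\theta^2\Bigl(M\otimes M+\frac{\Pi\otimes\Pi}{1-p}\Bigr).
\end{equation}
The $k^2\times k^2$ matrix $h$ is symmetric, with zero row sums and positive diagonal. Its entries are at most $2$ in absolute value, and $\|h\|\le k+O(1)\le2k$. Also $|h(x,x')|\ge1$ when $x$ and $x'$ differ in both coordinates.

\subsubsection{Optimization}

Let $\mathcal A$ be the event that $\sigma$ and $\tau$ are balanced and $\alpha\le1/(4d)$. We first show that the other pairs are negligible.

\begin{lemma}\label{lem:large}
We have $\ex Y^2\le\ex[\Lambda\one_{\mathcal A}]+o(1)$.
\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be balanced, and put
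\[
\xi=n^{-2}\sum_{u,v}M_{\sigma_u\sigma_v}M_{\tau_u\tau_v}=(S/n)^2\langle M,\rho M\rho^T\rangle .
\]
The number of ordered pairs that both maps send to arcs of $T_k$ is at most
\[
\frac14\sum_{u,v}(1+M_{\sigma_u\sigma_v})(1+M_{\tau_u\tau_v})=\frac{n^2}4(1+\xi),
\]
because $M$ is skew. Given $e(\vec G)=j\le m$, both maps are therefore homomorphisms with probability at most $((1+\xi)/4)^je^{O(d)}$. In that event $L_\sigma$ and $L_\tau$ are at most $(2\theta)^j(1-p)^{-nS/2}\le2^je^{O(dn/k)}$. Thus
\begin{equation}\label{eq:xi}
\ex_{\vec G}[L_\sigma L_\tau\one_{e(\vec G)\le m}]\le\max\{1,1+\xi\}^m\,e^{O(dn/k)} .
\end{equation}

Suppose first that $\alpha>1/(4d)$ and $\xi\le1-\eta$. Proposition~\ref{prop:cov} gives $\xi\le\gamma_0+O(\log^{-6}k)$. By~\eqref{eq:g} and $m\log2\le n\log k$, the right side of~\eqref{eq:xi} is at most
\[
\exp\bigl(g(\gamma_0)n\log k+O(n\log^{-5}k)\bigr)\le\exp\bigl(g(\gamma_0)n\log k+\alpha n\bigr).
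\]
By Proposition~\ref{prop:entropy}, these pairs contribute $o(1)$ to $\ex Y^2$.

It remains to fix $\sigma$ and sum over the balanced $\tau$ with $\xi>1-\eta$. Put $\nu=2\sqrt\eta$ and $C=M^TNM/n$. As $\|N\|\le S$, each row of $C$ has squared norm at most $(kS/n)^2\le1+\nu$. The numbers $1-M_{\sigma_u\sigma_v}M_{\tau_u\tau_v}$ lie in $[0,2]$ and are symmetric in $u,v$. Their mean over $u$ is $\ell_v:=1-C_{\sigma_v\tau_v}$, and their overall mean is $1-\xi$. Hence $W=\{v:\ell_v>\nu\}$ has at most $\nu n/4$ elements. Keeping only the pairs with exactly one vertex in $W$, we find
\[
n(1-\xi)\ge2\sum_{v\in W}(\ell_v-\nu/2).
\]
It follows that
\[
(1+\xi)^m\le2^me^{-dn(1-\xi)/4}\le2^m\prod_v\omega_v,
\]
where $\omega_v=e^{-d(\ell_v-\nu/2)/2}$ for $v\in W$ and $\omega_v=1$ otherwise.

Let $U_i=\{j:C_{ij}>\sqrt{3\nu}\}$, so that $|U_i|\le1/\nu$. Consider a vertex $v$ with $\sigma_v=i$.
\begin{itemize}
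\item If $\tau_v\notin U_i$, then $v\in W$ and $\omega_v\le\omega:=e^{-d(1-2\sqrt\nu)/2}$.
\item If $\tau_v\in U_i$ and $v\in W$, then $\omega_v\le e^{-d\nu/4}\le\nu\le1/|U_i|$.
\item If $v\notin W$, then $C_{i\tau_v}\ge1-\nu$. The bound on the norm of the row forces $U_i=\{\tau_v\}$, so $\omega_v=1/|U_i|$.
\end{itemize}
The sum of $\prod_v\omega_v$ over all $\tau$ with given $U_1,\dots,U_k$ is thus at most $(1+k\omega)^n$. There are at most $(k+1)^{k/\nu}\le e^{n/k}$ choices of these sets. As $k\to\infty$ we have $k\omega=k^{1-\log_2e+o(1)}$, so $k\omega\le\delta/2$ for $k\ge k_*$. Since $m\log2\le n(\log k-2\delta)$, the total contribution of these pairs is at most
\[
k^{-n}2^me^{\delta n/2+O(dn/k)}\le e^{-\delta n}=o(1).\qedhere
\]
\end{proof}

For $t\le n$ and $x\in[k]^2$, let $Z_t(x)=|\{u\le t:x_u=x\}|-t/k^2$. Let $\mathcal B$ be the event that $\|Z_t\|_2^2\le t+2n/d^3$ for every $t\le n$.

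\begin{lemma}\label{lem:small}
We have $\ex[\Lambda^2\one_{\mathcal A}]\le e^{O(d^2k)}$ and $\pr[\mathcal B^c]\le e^{-\Omega(kK/d^3)}$.
\end{lemma}

\begin{proof}
Put $\mu=n/k^2\ge1$ and $H=S/K\ge e^2\mu$. Let $\phi(z)=z^2$ for $z\le H$ and $\phi(z)=2Hz-H^2$ for $z\ge H$. Define $\mathcal E_t=\sum_x\phi(Z_t(x))$. We claim that
\begin{equation}\label{eq:huber}
\ex e^{\zeta\mathcal E_t}\le\exp\bigl(\zeta t+O(K^2)\bigr)\qquad\text{for }0\le\zeta\le\frac1{100H}.
\end{equation}
Let $X=Z_t(x)$ and $U=\min\{X^2/\mu,|X|\}$. Then $\zeta\phi(X)\le U/50$. Bernstein's inequality gives $\pr[U\ge u]\le2e^{-u/4}$ and $\ex X^8=O(\mu^4)$. Write $\phi=\phi_++\phi_-$, where $\phi_\pm$ is the restriction of $\phi$ to the positive or negative half-line, extended by zero. From $e^y\le1+y+y^2e^y$ for $y\ge0$, and Cauchy--Schwarz, we obtain
\[
\ex e^{2\zeta\phi_\pm(X)}\le\exp\bigl(2\zeta\,\ex\phi_\pm(X)+O(\zeta^2\mu^2)\bigr).
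\]
Multinomial counts are negatively associated~\cite{JP83}, and each of $\phi_\pm$ is monotone. Hence $\ex\prod_xe^{2\zeta\phi_\pm(Z_t(x))}$ is at most the product of the expectations. Combine the two signs by Cauchy--Schwarz. Since $\ex\phi(X)\le t/k^2$ and $k\zeta\mu\le K$, this proves~\eqref{eq:huber}.

On $\mathcal A$, regard $\hat N=S\hat\rho$ as a vector indexed by $[k]^2$. Then
\[
\|\hat N\|_1\le2\alpha n,\qquad\|\hat N\|_2^2\le4\alpha n^2/k,\qquad\|Z_n-\hat N\|_2^2\le\mathcal E_n .
\]
For the last bound, note that $Z_n-\hat N$ equals $-\mu$ wherever $\hat N\neq0$, and that $Z_n\ge\mu$ there. By~\eqref{eq:Lambda} and the properties of $h$,
\[
\log\Lambda\le\frac p2Z_n^ThZ_n\le4d\alpha^2n+4d\sqrt{\alpha k\mathcal E_n}+\frac{dk\mathcal E_n}n\le2\alpha n+\frac{5d^2k\mathcal E_n}n .
\]
The first claim now follows from Cauchy--Schwarz, Proposition~\ref{prop:entropy}, and~\eqref{eq:huber} with $\zeta=20d^2k/n$.

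For the second claim, $Z_t$ is a martingale and $\phi$ is convex, so $e^{\zeta\mathcal E_t}$ is a submartingale. Apply Doob's inequality with $\zeta=1/(100H)$ at $O(d^3)$ times spaced at most $n/d^3$ apart. By~\eqref{eq:huber}, with probability $1-e^{-\Omega(kK/d^3)}$ we have $\mathcal E_t\le t+2n/d^3$ for all $t$. Moreover, $\mathcal E_t=\|Z_t\|_2^2$ for all $t$ unless some entry of $N$ is at least $H$. That has probability at most $k^2(e\mu/H)^H\le k^2e^{-H}$, and $H\ge kK$ by the upper bound on $k$.
\end{proof}

\subsubsection{Second Moment Argument}

For bounded $k$ we use the small subgraph conditioning method of Robinson and Wormald, in the form given by Janson.

\begin{theorem}[\cite{Ja95}; see {\cite[Theorem 9.12]{JLR00}}]\label{thm:ssc}
Let $Y\ge0$ have positive mean, and let $X_1,X_2,\dots$ be nonnegative integer-valued random variables, all depending on $n$. Suppose that every finite family of the $X_i$ converges in distribution to independent Poisson variables with means $\lambda_i>0$. Suppose that the same holds under the law with density $Y/\ex Y$, with means $\lambda_i(1+\eps_i)>0$. If
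\[
\limsup_{n\to\infty}\frac{\ex Y^2}{(\ex Y)^2}\le\exp\Bigl(\sum_i\lambda_i\eps_i^2\Bigr)<\infty,
\]
then a.a.s.\ $Y>0$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
By passing to subsequences, we may assume that $k\to\infty$ or that $k$ is constant.

Suppose that $k\to\infty$. Condition on $x_1,\dots,x_t$ with $\|Z_t\|_2^2\le t+2n/d^3$, and let $D=p\,(hZ_t)(x_{t+1})$. Then
\[
\ex D=0,\qquad\ex D^2=p^2k^{-2}\|hZ_t\|_2^2\le p^2\bigl(t+O(n/d^3)\bigr),\qquad|D|\le2pk\|Z_t\|_2=O(d^{-3}).
\]
At most $2t/k+\sqrt{2k}\,\|Z_t\|_2=O(n/\sqrt k)$ of $x_1,\dots,x_t$ share a coordinate with $x_{t+1}$. Using $\log(1+y)\le y-y^2/2+|y|^3$, we get
\[
\sum_{u\le t}\log\bigl(1+p\,h(x_u,x_{t+1})\bigr)\le D-\frac{p^2t}2+O(p^2n/\sqrt k).
\]
Since $\ex e^D\le1+\frac12(1+O(d^{-3}))\,\ex D^2$, the terms $p^2t/2$ cancel, and
\[
\ex\prod_{u\le t}\bigl(1+p\,h(x_u,x_{t+1})\bigr)\le\exp\bigl(O(p^2n/d^3)\bigr).
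\]
Successive conditioning gives $\ex[\Lambda\one_{\mathcal B}]\le e^{O(1/d)}=1+o(1)$. By Lemma~\ref{lem:small} and Cauchy--Schwarz, $\ex[\Lambda\one_{\mathcal A\setminus\mathcal B}]=o(1)$, because $K/d^3\gg d^2$. Lemma~\ref{lem:large} now gives $\ex Y^2\le1+o(1)$, so a.a.s.\ $Y>0$.

Suppose that $k$, and hence $d$, is constant. The matrix $h$ tends to $h_0=\frac12(Q\otimes Q+Q^T\otimes Q^T)$. Let $\mu_1,\dots,\mu_{k^2}$ be the eigenvalues of $dh_0/k^2$; they have absolute value less than $1/2$. We have
\[
\log\Lambda=\frac p2Z_n^ThZ_n-\frac p2\sum_uh(x_u,x_u)-\frac{p^2}2\sum_{u<v}h(x_u,x_v)^2+o(1).
\]
By the central limit theorem and the law of large numbers, this converges in distribution to $\sum_i(\frac12\mu_i(G_i^2-1)-\frac14\mu_i^2)$, where the $G_i$ are independent standard Gaussians. Lemma~\ref{lem:small} shows that $\Lambda\one_{\mathcal A}$ is uniformly integrable. Therefore
\begin{equation}\label{eq:limit}
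\limsup\ex Y^2\le\prod_i(1-\mu_i)^{-1/2}e^{-\mu_i/2-\mu_i^2/4}=\exp\Bigl(\sum_{\ell\ge3}\frac1{2\ell}\sum_i\mu_i^\ell\Bigr).
\end{equation}

For each isomorphism type $C$ of oriented cycle of length $\ell\ge3$, let $X_C$ count its copies. Traversing $C$ from some vertex in some direction produces a word $s\in\{+,-\}^\ell$. Write $Q^+=Q$ and $Q^-=Q^T$, and put
\[
\lambda_C=\frac{(d/2)^\ell}{2\ell}\,|\{s:s\text{ represents }C\}|,\qquad
\eps_C=k^{-\ell}\tr(Q^{s_1}\cdots Q^{s_\ell}).
\]
In the planted graph with uniform $\sigma$, a given copy of $C$ is present with probability
\[
(p/2)^\ell k^{-\ell}\tr\prod_j(J+Q^{s_j})=(p/2)^\ell(1+\eps_C),
\]
since $QJ=JQ=0$. In both $\Gnp$ and the planted graph, vertex-disjoint copies are independent. Families of distinct cycles that are not vertex-disjoint span more edges than vertices, so they contribute $O(1/n)$ to any joint factorial moment. The $X_C$ thus have independent Poisson limits, with means $\lambda_C$ and $\lambda_C(1+\eps_C)$ in the two models. Since $\ex Y\to1$, the law with density $Y/\ex Y$ is within total variation distance $o(1)$ of the planted law.

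Finally, $|\eps_C|\le k(2/\sqrt k)^\ell<1$. Expanding $\tr h_0^\ell$ shows that the sum of $\lambda_C\eps_C^2$ over the types of length $\ell$ is $\frac1{2\ell}\sum_i\mu_i^\ell$. By~\eqref{eq:limit}, Theorem~\ref{thm:ssc} applies.
\end{proof}

\subsection{Polylogarithmic degrees}

From here on the target tournament is not fixed in advance.

\begin{proposition}\label{prop:middle}
Fix $\delta\in(0,1)$ and $B>0$. Suppose that
\[
1\le d\le\log^{10}n,\qquad n^{2/5}\le k\le n^{3/5},\qquad\frac d2\psi(dn/k^2)\le\log k-2\delta .
\]
Then, with probability at least $\exp(-O(n/\log^Bn))$, the graph $\Gnp$ has a proper $k$-colouring with classes of size at most $2n/k$.
\end{proposition}

\begin{proof}
Let $n'$ be the least multiple of $k$ with $n'\ge n$, and let $m=\lceil m_0\rceil$, where $m_0=-\frac12n'^2\log(1-p)=dn/2+o(n)$. Take a Poisson number, with mean $m_0$, of uniform arcs on $[n']$. Discard the loops and keep only the first arc on each pair of vertices. The result is $\vec{\mathcal G}(n',p)$, which contains $\Gnp$. The Poisson variable is at most $m$ with probability at least $1/2$. So it suffices to find, with the stated probability, an equitable proper $k$-colouring of $\vec{\mathcal M}(n',m)$.

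Let $\Omega$ be the set of equitable maps $[n']\to[k]$, so that $|\Omega|\ge k^{n'}(n'+1)^{-k}$. Let $Y$ count the good ones. Lemmas~\ref{lem:psi} and~\ref{lem:good} give
\[
\ex Y\ge\tfrac12|\Omega|P_m\qquad\text{and}\qquad-\log P_m\le n'(\log k-\delta).
\]
Take $A=2B+40$, so that $mK^{-1/2}\log^4k=O(n/\log^Bn)$. Since $2/(1+\gamma)=2-g(\gamma)$, Proposition~\ref{prop:pair} yields
\[
\frac{\ex Y^2}{(\ex Y)^2}\le e^{O(n/\log^Bn)}\max_{\sigma\in\Omega}\frac1{|\Omega|}\sum_{\tau\in\Omega}\exp\bigl(g(\gamma)n'(\log k-\delta)\bigr).
\]
By Proposition~\ref{prop:entropy} with $S=n'/k$, the average is at most $(1+o(1))(n'+1)^k$. The inequality $\pr[Y>0]\ge(\ex Y)^2/\ex Y^2$ completes the proof.
\end{proof}

\subsection{Large degrees}

The next lemma shows that no refinement of an equitable colouring is a worse obstruction than the colouring itself.

\begin{lemma}\label{lem:refine}
Let $\sigma$ be an equitable partition of $[n]$ into $k<n$ classes, and let $\pi$ be a refinement with $(1-r)n$ classes. Then $x(\pi)^2-1\le8F(k/n)\,r$.
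\end{lemma}

\begin{proof}
Let $s=\lfloor n/k\rfloor$, and let $an$ vertices lie in classes of $\sigma$ of size $s+1$. Then $x(\sigma)=s+a$ and
\[
r\le r_0:=1-\frac kn=\frac{s^2-1+a}{s(s+1)} .
\]
Put $r_1=as/(s+1)\le r_0$. The quantities $n(x(\pi)-1)$ and $nr$ are the sums of $|C|(|C|-1)$ and of $|C|-1$ over the classes $C$ of $\pi$. At most $an/(s+1)$ of these classes have size $s+1$. Hence
\[
x(\pi)\le1+\min\{(s+1)r,\ sr+r_1\}.
\]
The square of the right side is convex on each of $[0,r_1]$ and $[r_1,r_0]$. It therefore suffices to check the resulting inequality at $r=0,r_1,r_0$. At $0$ and $r_0$ there is equality. At $r_1$ it follows from
\[
s\bigl((s+a)^2-1\bigr)-(2+as)(s^2-1+a)=(1-a)(s-2)(s^2-1)\ge0,
\]
which holds for every integer $s\ge1$.
\end{proof}

\begin{proposition}\label{prop:dense}
Fix $\delta\in(0,1)$ and assume~\eqref{eq:dense}. If $d^2F(k/n)\le(1-\delta)n\log k$, then $\Gnp$ has an equitable proper $k$-colouring with probability at least $\exp(-O(n/\log^8n))$.
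\end{proposition}

\begin{proof}
Prescribe equitable sizes for the $k$ colour classes, and let $Y$ count the proper colourings with these sizes. Fix one map $\sigma$ with these sizes and let $\tau$ be a uniform one. By Lemma~\ref{lem:janson},
\[
\frac{\ex Y^2}{(\ex Y)^2}\le e^{O(n/\log^8n)}\,\ex\exp\Bigl(\frac{d^2}8\bigl(x(\sigma\wedge\tau)^2-1\bigr)\Bigr).
\]
In this proof let $S=\lceil n/k\rceil$ and $K=\log^9n$. Obtain $\pi$ from $\sigma\wedge\tau$ by breaking every class of size less than $S/K$ into singletons, and let $\pi$ have $(1-r)n$ classes. Then $x(\sigma\wedge\tau)-x(\pi)\le S/K$. Since $d^2S^2=O(n\log n)$, Lemma~\ref{lem:refine} gives
\[
\frac{d^2}8\bigl(x(\sigma\wedge\tau)^2-1\bigr)\le(1-\delta)rn\log k+O(n/\log^8n).
\]
If $r\le1/K$, the first term is also $O(n/\log^8n)$.

Fix $r>1/K$ and the number $u$ of vertices in non-singleton classes of $\pi$. Then $rn\le u\le2rn$, and there are $u-rn$ such classes. Each class of $\sigma$ contains at most $K$ of them, so there are at most $\binom nuK^u\le(eK^2)^u$ choices for $\pi$. For a given choice, $\tau$ is constant on all its classes with probability at most
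\[
\frac{k^{u-rn}S^u}{n(n-1)\cdots(n-u+1)}\le k^{u-rn}(eS/n)^u\le(2e)^uk^{-rn} .
\]
The contribution of $(r,u)$ to $\ex k^{(1-\delta)rn}$ is thus at most $(4e^4K^4k^{-\delta})^{rn}\le e^{-n/K}$, as $k\ge\sqrt n$. Summing over the at most $n^2$ pairs $(r,u)$, we conclude that $\ex Y^2\le e^{O(n/\log^8n)}(\ex Y)^2$.
\end{proof}

\section{From Small Probability to High Probability}\label{sec:window}

We first show that a few vertices with private colours can be absorbed cheaply. The case $k=0$ of the next lemma is, up to the constant, Wood's bound~\cite{Wo07}. The proof adapts the greedy method for harmonious colourings (see~\cite{ML91}).

\begin{lemma}\label{lem:repair}
Let $\vec G$ have maximum degree at most $\Delta$, where $\Delta\ge1$. If $\vec G$ has a proper colouring consisting of $k$ classes and $r$ further singleton classes, then $\chio(\vec G)\le k+6\Delta\sqrt r$.
\end{lemma}

\begin{proof}
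We may assume that $\Delta\le\sqrt r$, since otherwise $k+r$ colours already satisfy the bound. Let $U$ be the set of the $r$ singletons. Cut each of the other classes into pieces, closing a piece as soon as at least $\sqrt r$ arcs join it to $U$. This adds at most $\Delta\sqrt r$ classes, and each piece is joined to $U$ by at most $2\sqrt r$ arcs.

Take $\lfloor4\Delta\sqrt r\rfloor+1$ empty bins, which will be new colour classes. A bin is \emph{full} if its degree sum is at least $\sqrt r$. We move the vertices of $U$ one at a time into bins that are not full, so no bin ever has degree sum above $2\sqrt r$. Moving $v$ into a bin keeps the colouring proper if $v$ is not adjacent to the bin and no current class is adjacent to both.

At most $\Delta\sqrt r$ bins are full, and at most $\Delta$ are adjacent to $v$. Each of the at most $\Delta$ classes adjacent to $v$, whether a piece, a bin or a singleton, is adjacent to at most $2\sqrt r$ bins. So at most $4\Delta\sqrt r$ bins are excluded, and $v$ can be moved.
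\end{proof}

\begin{proposition}\label{prop:boost}
Fix $B>0$, and let $k\le n$ and $d^2=O(k\log n)$. Suppose that, with probability at least $\exp(-O(n/\log^Bn))$, the graph $\Gnp$ has a proper $k$-colouring with classes of size at most $2n/k$. Then a.a.s.
\[
\chio(\Gnp)\le k+O\bigl((d+\log n)\sqrt n\,\log^{1-B/4}n\bigr).
\]
\end{proposition}

\begin{proof}
Let $R$ be the least $r$ for which there is a proper colouring with at most $k$ classes of size at most $2n/k$ and $r$ further singletons. Let $R_v$ be the value of $R$ after all pairs containing $v$ are resampled.

Fix the original graph and an optimal colouring. After resampling, make $v$ a singleton, and do the same with every new neighbour of $v$ that shares its class with another new neighbour. This restores a proper colouring. If the class $C$ contains $N_C$ new neighbours, we get $R_v-R\le1+X$, where $X=\sum_CN_C\one_{N_C\ge2}$. The $N_C$ are independent, and
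\[
\sum_C\ex N_C(N_C-1)\le2n^2p^2/k=O(\log n).
\]
Hence $\ex X$ and $\Var X$ are $O(\log n)$. Writing $\ex'$ for expectation over the resampling, we conclude that for every graph
\[
\sum_v\ex'(R_v-R)_+^2\le V,\qquad\text{where }V=O(n\log^2n).
\]

We now apply the entropy method~\cite[Chapters 4 and 6]{BLM13}. Let $\zeta>0$, $f=e^{-\zeta R}$, $f_v=e^{-\zeta R_v}$, and $\Ent f=\ex f\log f-\ex f\log\ex f$. Use the subadditivity of entropy over the independent blocks of pairs $\{u,v\}$ with $u<v$, one block for each $v$. By Jensen's inequality, the expected conditional entropy can only increase when the block of $v$ is enlarged to all pairs containing $v$. A second use of Jensen's inequality gives
\[
\Ent f\le\frac12\sum_v\ex\bigl[(f-f_v)(\log f-\log f_v)\bigr]\le\zeta^2\sum_v\ex\bigl[f\,(R_v-R)_+^2\bigr]\le\zeta^2V\,\ex f .
\]
Herbst's argument yields $\ex e^{-\zeta(R-\ex R)}\le e^{\zeta^2V}$, and so $\pr[R=0]\le\exp(-(\ex R)^2/(4V))$.

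Comparing this with the hypothesis gives $\ex R=O(n\log^{1-B/2}n)$. By Markov's inequality, a.a.s.\ $R\le n\log^{2-B/2}n$. The maximum degree is a.a.s.\ $O(d+\log n)$, and Lemma~\ref{lem:repair} finishes the proof.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:main}

We first record the behaviour of $k_0$, writing $\lambda=dn/k_0^2$ and assuming $1\le d\le n$. By Lemma~\ref{lem:psi}, $k_0$ increases with $d$. Since $\psi(\lambda)\le\log2$ and $\psi(\lambda)=O(\lambda)$, we have $k_0\le2^{d/2}$ and $k_0=O(d\sqrt n)$. If $2^d=O(n)$, then $\lambda\to\infty$ and $\lambda=\Omega(d)$, so~\eqref{eq:k0} becomes
\begin{equation}\label{eq:k0small}
2\log_2k_0+k_0^2/n=d+o(1).
\end{equation}
In particular, $k_0\sim2^{d/2}$ when $2^d=o(n)$. If $d\gg\log n$, then $\psi(\lambda)\to0$, so $\lambda\to0$ and
\begin{equation}\label{eq:k0large}
8k_0^2\log k_0\sim d^2n,\qquad\text{that is,}\qquad k_0\sim\frac d2\sqrt{\frac n{\log(d^2n)}} .
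\end{equation}

We need one fact about primes. Baker, Harman and Pintz~\cite{BHP97} showed that, for each $\eps>0$ and all large $x$, the interval $[x,x+x^{0.55+\eps}]$ contains a prime congruent to $3$ modulo $4$. Fix $0<b<\log_2e-1$, so that $1-b>0.557$, and put $x=2^{d/2}$. For large $d$ there is such a prime $k$ with $x+4x^{1-b}\le k\le x+5x^{1-b}$. It satisfies $\log k-3k^{-b}\ge\log x$. Proposition~\ref{prop:sparse} therefore shows that a.a.s.
\begin{equation}\label{eq:sparseub}
\chio(\Gnp)\le2^{d/2}+5\cdot2^{(1-b)d/2}\qquad\text{if $d\ge d_0(b)$ and }2^{d/2}\le\frac{\sqrt n}{\log^{21}n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The upper bound follows from~\eqref{eq:sparseub} with $b$ close to $\log_2e-1$, since $2^{(2-\log_2e)/2}=2/\sqrt e$. For the lower bound, Stirling's formula gives $\pi_d=(2/e+o_d(1))^{d/2}$. By Proposition~\ref{prop:lbfixed}, a.a.s.
\[
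\chio(\Gnp)-2^{d/2}\ge\tfrac{\log2}2\,\pi_d\,2^{d/2}=(2/\sqrt e+o_d(1))^d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1/2$. By passing to subsequences, we may also assume that one of the following three cases holds for all $n$.

Suppose that $2^{d/2}\le\sqrt n/\log^{21}n$. Then $k_0\sim2^{d/2}$, and the result follows from Proposition~\ref{prop:lb} and~\eqref{eq:sparseub} with $b=1/4$.

Suppose that $2^{d/2}>\sqrt n/\log^{21}n$ and $d\le\log^{10}n$. The lower bound is again Proposition~\ref{prop:lb}. Let $k=\lceil(1+\eps/2)k_0\rceil$. Then $k=\Omega(\sqrt n/\log^{21}n)$ and $k=O(\sqrt n\log^{10}n)$. Since $\psi$ is increasing,
\[
\frac d2\psi(dn/k^2)\le\log k_0\le\log k-\log(1+\eps/2).
\]
Propositions~\ref{prop:middle} and~\ref{prop:boost} with $B=140$ show that a.a.s.\ $\chio(\Gnp)\le k+O(\sqrt n/\log^{24}n)=(1+o(1))k$.

Suppose that $\log^{10}n<d=o(\sqrt{n\log n})$. Fix $t>0$ and let $k=\lfloor tk_0\rfloor$. By~\eqref{eq:k0large}, assumption~\eqref{eq:dense} holds, $k=o(n)$, and
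\[
\frac{d^2F(k/n)}{n\log k}\sim\frac{d^2n}{8k^2\log k}\to t^{-2}.
\]
For $t=1-\eps/2$, Proposition~\ref{prop:lbdense} with $\delta=\eps/4$ gives the lower bound. For $t=1+\eps/2$, apply Propositions~\ref{prop:dense} and~\ref{prop:boost} with $B=8$, noting that~\eqref{eq:dense} implies $d^2=O(k\log n)$. They show that a.a.s.\ $\chio(\Gnp)\le k+O(d\sqrt n/\log n)=(1+o(1))k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $0<c<2$. Fix $t\in(0,1)$ and let $k=\lfloor tn\rfloor$. Then~\eqref{eq:dense} holds, and $d^2F(k/n)/(n\log k)\to cF(t)$. If $t<\kappa(c)$, this limit exceeds $1$. Proposition~\ref{prop:lbdense} then shows that a.a.s.\ $\chio(\Gnp)>(1-\delta)k$ for every fixed $\delta>0$. If $t>\kappa(c)$, the limit is less than $1$. Propositions~\ref{prop:dense} and~\ref{prop:boost} with $B=8$ then show that a.a.s.\ $\chio(\Gnp)\le k+o(n)$. Now let $t\to\kappa(c)$.

The case $c\ge2$ follows because $\chio(\Gnp)$ is at most $n$ and stochastically increasing in $p$, and $\kappa(c)\to1$ as $c\uparrow2$.
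\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By Theorem~\ref{thm:main}, it suffices to estimate $k_0$. The first two cases follow from~\eqref{eq:k0small}, and the last is~\eqref{eq:k0large}. In the third case $k_0=\Omega(\sqrt n)$ by monotonicity, and $k_0=O(d\sqrt n)$. So $2\log k_0\sim\log n$, and~\eqref{eq:k0} gives $\psi(dn/k_0^2)\to1/a$.
\end{proof}

\section{Further Discussion}\label{sec:disc}

\subsection{Random regular graphs of large degree}

Behague, I\v{l}kovi\v{c} and Montgomery~\cite{BIM25} proved the sandwich conjecture of Kim and Vu: for $d\gg\log n$, the random $d$-regular graph can be coupled so that it a.a.s.\ lies between two binomial random graphs with edge probabilities $(1\pm o(1))d/n$. Orient all three graphs with the same random choices. In this range our formulas are insensitive to a factor $1+o(1)$ in $d$. Hence Theorem~\ref{thm:linear} and the last case of Corollary~\ref{cor:explicit} also hold for a randomly oriented random $d$-regular graph.

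\subsection{Finer estimates}

For $d$ of order $\sqrt{n\log n}$, almost every vertex has a colour to itself from $c=2$ onwards, whereas the condition of~\cite{GN22} for $\chio(\Gnp)=n$ corresponds to $c=4$. Our results do not estimate $n-\chio(\Gnp)$ between these values beyond showing that it is $o(n)$. For fixed $d$, Theorem~\ref{thm:fixed} leaves a factor $e^{o(d)}$ in the second term. We have not determined this factor, nor the number of values on which $\chio(\Gnp)$ is concentrated.

\subsection{Algorithms}

Our upper bounds are not constructive. The greedy procedure of Lemma~\ref{lem:repair}, started from singletons, uses $O(d\sqrt n)$ colours when $d\ge\log n$. By Corollary~\ref{cor:explicit}, this is within a factor $O(\sqrt{\log n})$ of the optimum for $\log n\ll d\ll\sqrt{n\log n}$. It would be interesting to know how closely an efficient algorithm can approach $k_0$, especially for fixed $d$.

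\end{document}
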